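\documentclass[a4paper, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\title{Fusion semirings do not determine positive multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
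\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\mathord{\circ}}
\newcommand{\bl}{\mathord{\bullet}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}

\begin{document}

\begin{abstract}
We show that the completely positive multipliers of a compact quantum group, or of a rigid C*-tensor category, cannot be recovered from its fusion semiring and its dimension function. This confirms an expectation of S. Popa and S. Vaes. The example is the extension of $SU_{q}(3)$ by its diagram automorphism. Its fusion semiring has a dimension-preserving automorphism which changes the sign of a real parameter, and we prove that the admissible values of this parameter form the asymmetric interval $[-q-q^{-1}, q^{2}+q^{-2}]$. As applications, we obtain pairs of subfactors with the same fusion rules and weighted principal graphs but different positive multipliers, and we show that conditionally negative functions are not determined even up to a bounded error.
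\end{abstract}

\maketitle

\section{Introduction}

A conjugation-invariant probability measure on a compact group $G$ is described by its normalized Fourier coefficients, which form a function $\varphi$ on $\Irr(G)$. To decide whether a given function arises in this way, it suffices to know the fusion semiring $R^{+}(G)$ and the dimensions of the representations, because these data determine the C*-algebra of continuous class functions. Likewise, whether a function on a discrete group is positive definite depends only on the multiplication table.

Both situations are instances of \emph{completely positive multipliers} on a compact quantum group $\G$. These are the functions on $\Irr(\G)$ which act as completely positive maps on the reduced C*-algebra. They depend only on the category $\Rep(\G)$ \cite{DFY}. S. Popa and S. Vaes defined them for any rigid C*-tensor category $\E$ in \cite{PV}, where they appear as the positive functionals on a completion $C_{u}(\E)$ of the fusion algebra. The Haagerup property and property (T) for tensor categories and for subfactors are formulated in terms of these functions.

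The fusion semiring carries a good deal of analytic information (see \cite{BanFusion}). Together with the dimensions it detects amenability \cite{BanSub}. In \cite{Fre}, A. Freslon described the fusion semirings of the easy quantum groups attached to noncrossing partitions, and obtained the Haagerup property for many of them by estimating functionals on their fusion rings. In such arguments, the fusion rules control the decay of the multipliers, while their positivity is imported from somewhere else. One would like to know whether this is unavoidable.

\begin{qu}\label{qu:main}
Let $\theta : R^{+}(\G')\to R^{+}(\G)$ be an isomorphism of fusion semirings which preserves dimensions and quantum dimensions. If $\varphi$ is a completely positive multiplier on $\G$, is $\varphi\circ\theta$ a completely positive multiplier on $\G'$?
\end{qu}

The answer is positive for amenable categories \cite[Prop 5.3]{PV}. Moreover, an observation of K. De Commer recorded in \cite{PV} shows that two categories with the fusion rules of $SU(n)$ and the same dimension function have isomorphic universal C*-algebras. Popa and Vaes nevertheless expressed in \cite{PV} the strong belief that $C_{u}(\E)$ cannot be defined from the fusion rules and the dimension function alone. To our knowledge, no example has been given.

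We answer Question \ref{qu:main} in the negative in Theorem \ref{thm:main}. For $0<q<1$, let $\G_{q}$ be the extension of $SU_{q}(3)$ by its diagram automorphism. The fusion algebra of $\G_{q}$ has a direct summand $\C[t]$, spanned by Chebyshev polynomials. The substitution $t\mapsto -t$ on this summand comes from a dimension-preserving automorphism $\theta$ of $R^{+}(\G_{q})$. We prove in Theorem \ref{thm:interval} that the spectrum of $t$ in the corresponding summand of the universal C*-algebra is exactly
\begin{equation*}
\left[-(q+q^{-1}),\; q^{2}+q^{-2}\right].
\end{equation*}
This interval is not symmetric, so $\theta$ does not preserve positivity.

The failure persists in two stronger forms. First, at every index greater than $81$ there are two subfactors with the same fusion rules and weighted principal graphs for which \emph{no} identification of the graphs matches the positive multipliers (Corollary \ref{cor:subfactors}). Second, it occurs arbitrarily close to the trivial representation and cannot be repaired by a bounded perturbation (Theorem \ref{thm:negative}). On a suitable compact matrix quantum group, a dimension-preserving automorphism of the fusion semiring sends a conditionally negative function to a function at infinite distance from all conditionally negative ones. It also sends completely positive multipliers tending to $1$ to multipliers which are not even completely bounded.

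We do not settle the finer question, also raised in \cite{PV} (compare \cite[Rem 9.11]{PopT}), of whether the Haagerup property or property (T) can differ between two categories with the same fusion rules and dimensions. Our examples come from automorphisms of a single semiring. They give inequivalent completions of the fusion algebra, and these completions are abstractly isomorphic.

The proofs are diagrammatic and use G. Kuperberg's webs \cite{Kup}, drawn on an annulus with a seam which reverses orientations. Several ingredients have earlier sources. The annular criterion for positivity is due to S.K. Ghosh and C. Jones \cite{GJ}, and C. Jones combined it with webs in \cite{Jon} to exclude characters for quantum $G_{2}$. The Chebyshev fusion rules reflect J.C. Jantzen's twining character formula \cite{Jan} (see \cite{Hon} for twisted representation rings). Lowest weights and encircling loops are familiar tools for annular Temperley--Lieb algebras \cite{GL, JR}, and deforming a positive form until it degenerates is the classical way to construct complementary series. The positive multipliers of $SU_{q}(3)$ itself were classified by Y. Arano \cite{Ara}, but we will not need that result.

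The paper is organized as follows. Section \ref{sec:preliminaries} fixes notation for multipliers, annular categories and webs. In Section \ref{sec:fusion} we define $\G_{q}$ and construct $\theta$. Section \ref{sec:admissible} contains the computation of the interval and the main theorem. The applications are given in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:preliminaries}

We refer to \cite{NT} for compact quantum groups and rigid C*-tensor categories. The unit object $\one$ is always simple, $d$ denotes the categorical (or quantum) dimension, and tensor products of objects are often written by juxtaposition.

\subsection{Multipliers}

Let $\G$ be a compact quantum group, let $\E = \Rep(\G)$ and let $\C[\E]$ be the fusion $*$-algebra, with basis $\Irr(\G)$. A function $\varphi : \Irr(\G)\to\C$ defines a linear map $m_{\varphi}$ on $\Pol(\G)$ and a linear form $\widehat{\varphi}$ on $\C[\E]$ by
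\begin{equation*}
m_{\varphi}(u^{\alpha}_{ij}) = \varphi(\alpha)u^{\alpha}_{ij} \quad\text{and}\quad \widehat{\varphi}(\alpha) = d(\alpha)\varphi(\alpha).
\end{equation*}

\begin{de}
The function $\varphi$ is a \emph{cp multiplier} (resp. a \emph{cb multiplier}) if $m_{\varphi}$ extends to a completely positive (resp. completely bounded) map on the reduced C*-algebra $C_{r}(\G)$.
\end{de}

Complete positivity of $m_{\varphi}$ is equivalent to positivity of the functional $u^{\alpha}_{ij}\mapsto\varphi(\alpha)\delta_{ij}$ on $\Pol(\G)$, and this notion agrees with the categorical one \cite[Sec 6]{PV}. The \emph{universal C*-algebra} $C_{u}(\E)$ of \cite{PV} is the completion of $\C[\E]$ whose positive functionals are exactly the forms $\widehat{\varphi}$ with $\varphi$ a cp multiplier. A $*$-character of $\C[\E]$ is \emph{admissible} if it extends to $C_{u}(\E)$.

If $\E_{0}\subset\E$ is a full rigid tensor subcategory, then cp multipliers restrict to $\E_{0}$. They also extend by zero from $\E_{0}$, as one sees by composing with the conditional expectation. Hence $C_{u}(\E_{0})\subset C_{u}(\E)$.

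\subsection{Annular categories}\label{subsec:annular}

Let $\E$ be a strict rigid C*-tensor category. We denote by $\cu$ and $\ca$ the cups and caps given by standard solutions of the conjugate equations. Let $\sigma$ be a strict tensor $*$-automorphism of $\E$ which preserves them and satisfies $\sigma^{2} = \id$.

\begin{de}
For objects $Y$ and $Y'$, the space $\A(Y, Y')$ is spanned by symbols $[f]$, linear in $f\in\Hom(XY, Y'\sigma(X))$, where $X$ runs over all objects. They are subject to the \emph{sliding relation}
\begin{equation}\label{eq:sliding}
[f(g\otimes 1_{Y})] = [(1_{Y'}\otimes\sigma(g))f] \qquad (g : X\to X',\ f : X'Y\to Y'\sigma(X)).
\end{equation}
The product and the adjoint are given by
\begin{equation*}
[f][f'] = [(f\otimes 1)(1_{X}\otimes f')] \quad\text{and}\quad [f]^{*} = [(\ca\otimes 1_{Y}\otimes 1)(1_{\overline{X}}\otimes f^{*}\otimes 1)(1_{\overline{X}}\otimes 1_{Y'}\otimes\cu)].
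\end{equation*}
\end{de}

One should picture $f$ on an annulus with boundary labels $Y$ and $Y'$. The strand $X$ runs around the hole and crosses a seam, where $\sigma$ is applied. Exactly as in the untwisted case \cite[Sec 3]{GJ}, $\A$ is a $*$-category which contains $\E$ (take $X = \one$), and semisimplicity gives
\begin{equation}\label{eq:decomposition}
\A(Y, Y') = \bigoplus_{X\in\Irr(\E)}\Hom(XY, Y'\sigma(X)).
\end{equation}
When $\sigma = \id$ we write $\T$ instead of $\A$. The map $X\mapsto[1_{X}]$ then identifies $\C[\E]$ with $\T(\one, \one)$, and we have the following criterion \cite[Cor 4.8 and Thm 6.6]{GJ}.

\begin{prop}\label{prop:GJ}
A function $\varphi$ on $\Irr(\E)$ is a cp multiplier if and only if $\widehat{\varphi}(\xi^{*}\xi)\geqslant 0$ for every object $Y$ and every $\xi\in\T(\one, Y)$.
\end{prop}

For general $\sigma$, set $\U(Y) = \A(\one, Y)$ and let $\tau : \A(\one, \one)\to\C$ be the projection onto the summand $X = \one$ in \eqref{eq:decomposition}. The \emph{rotation} is
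\begin{equation*}
\rho_{X, Y} = [1_{XY\sigma(X)}]\in\A(Y\sigma(X), XY).
\end{equation*}

\begin{lem}\label{lem:annular}
The following hold.
\begin{enumerate}
\item If $\xi\in\U(Y)$ is nonzero, then $\tau(\xi^{*}\xi) > 0$.
\item The rotation $\rho_{X, Y}$ is unitary, with inverse $[\ca\otimes 1_{Y}\otimes\cu]$.
\item If $\xi = [f]\in\U(Y)$, then $\rho_{\sigma(Y), \one}\,\xi = [\sigma(f)]$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ : Write $\xi = \sum_{X}[f_{X}]$ as in \eqref{eq:decomposition}. For simple objects $X$ and $X'$, the unit occurs in $\overline{X'}X$ only if $X = X'$, and then through the normalized cup. Thus $\tau(\xi^{*}\xi) = \sum_{X}d(X)^{-1}\Tr(f_{X}^{*}f_{X})$.

$(2)$ : By definition, $\rho_{X, Y}^{*} = [\ca\otimes 1_{Y}\otimes\cu]$. Sliding the cap in $\rho^{*}\rho$, or the cup in $\rho\rho^{*}$, leaves a zigzag, which is the identity.

$(3)$ : We have $\rho_{\sigma(Y), \one}\,\xi = [1_{\sigma(Y)}\otimes f]$. Apply \eqref{eq:sliding} with $g = \sigma(f)$.
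\end{proof}

\subsection{Webs}

From now on we fix $0 < q < 1$ and set
\begin{equation*}
\delta = q + q^{-1}, \qquad [n]_{q} = \frac{q^{n} - q^{-n}}{q - q^{-1}}.
\end{equation*}
Note that $2 < \delta < \delta^{2} - 2 = q^{2} + q^{-2}$.

A \emph{web} is an oriented planar trivalent graph in a rectangle, taken up to isotopy, in which every vertex is a source or a sink. Its boundary points are colored $\wh$ or $\bl$ according to the orientation. Linear combinations of webs are taken modulo three relations: a circle equals $\delta^{2} - 1$, a bigon equals $\delta$ times a strand, and a square equals the sum of its two smoothings. Adding direct sums and subobjects gives a strict tensor category $\D$.

By Kuperberg's theorem \cite[Thm 5.1 and 6.1]{Kup}, $\D$ is equivalent to $\Rep(SU_{q}(3))$, with $\wh$ and $\bl$ corresponding to the fundamental representation and its conjugate. Compared with \cite{Kup}, we have replaced $q^{1/2}$ by $q$ and rescaled the vertices so as to make the bigon positive. The equivalence can then be normalized so that cups and caps are standard and the sink is the adjoint of the source. The adjoint of a web is therefore its mirror image, with the same boundary colors.

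We use the following webs, leaving the colors implicit when no confusion is possible.
\begin{itemize}
\item The vertex $\Delta : \bl\to\wh\wh$ (or $\wh\to\bl\bl$) and its adjoint $\mu = \Delta^{*}$.
\item The two versions of $\cu\ca$, namely $e : \wh\bl\to\wh\bl$ and $E : \wh\bl\to\bl\wh$ (or the same with the colors exchanged).
\item The web $H = (\mu\otimes 1)(1\otimes\Delta) : \wh\bl\to\bl\wh$ (or $\bl\wh\to\wh\bl$).
\end{itemize}
A subscript $i$ on one of these webs means that it is applied starting from the $i$-th strand. Isotopy gives
\begin{equation}\label{eq:isotopy}
\begin{gathered}
H = \mu_{1}\Delta_{2} = \mu_{2}\Delta_{1} = H^{*}, \qquad H_{1}\Delta_{2} = \mu_{2}(\Delta\otimes\Delta) = H_{2}\Delta_{1}, \\
\mu_{2}\cu_{1} = \Delta, \qquad \ca_{1}\Delta_{2} = \ca_{2}\Delta_{1} = \mu, \qquad \ca\mu_{1} = \ca\mu_{2},
\end{gathered}
\end{equation}
and the defining relations give
\begin{equation}\label{eq:relations}
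\ca\cu = \delta^{2} - 1, \qquad \mu\Delta = \delta, \qquad H\cu = \delta\cu, \qquad H^{2} = 1 + e.
\end{equation}

The simple objects of $\D$ are denoted by $V_{a, b}$ with $a, b\geqslant 0$, where $V_{1, 0} = \wh$ and $V_{0, 1} = \bl$. Their fusion rules are those of $SU(3)$. In particular,
\begin{equation}\label{eq:pieri}
\wh V_{a, b} = V_{a+1, b}\oplus V_{a-1, b+1}\oplus V_{a, b-1}, \qquad \bl V_{a, b} = V_{a, b+1}\oplus V_{a+1, b-1}\oplus V_{a-1, b},
\end{equation}
where terms with a negative index are omitted. We realize $V_{1, 1}$ as the range of the projection $P = 1 - e/(\delta^{2} - 1)$ on $\wh\bl$.

For each $\lambda\in\{q, q^{-1}\}$ there is a braiding $\beta$ on $\D$. On two strands it is given by
\begin{equation}\label{eq:braiding}
\beta = \left\{\begin{array}{ll}
\lambda^{2/3} - \lambda^{-1/3}\Delta\mu & \text{if the colors are equal}, \\
\lambda^{-2/3}E - \lambda^{1/3}H & \text{if the colors are different}.
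\end{array}\right.
\end{equation}
These are the usual braiding and its reverse. If $X$, $Y$ and $Z\subset XY$ are simple, then $\beta_{Y, X}\beta_{X, Y}$ acts on $Z$ by $\lambda^{c(Z) - c(X) - c(Y)}$, where $c(V_{a, b}) = \frac{2}{3}(a^{2} + ab + b^{2}) + 2(a + b)$.

Let $\sigma$ be the operation which reverses all the orientations of a web, and hence exchanges $\wh$ and $\bl$. It is a strict tensor $*$-automorphism of $\D$ with $\sigma^{2} = \id$. It preserves cups, caps and both braidings, and $\sigma(V_{a, b})\simeq V_{b, a}$. In the rest of the paper, $\A$ and $\U$ refer to the pair $(\D, \sigma)$.

We write simply $\rho$ for the rotation by one strand, which moves the last letter of a word to the front and changes its color. For annular morphisms between one-letter words, $[1] = \rho$ and $[e] = \rho^{-1}$, so that
\begin{equation}\label{eq:Hsquare}
[H^{2}] = \rho + \rho^{-1}.
\end{equation}
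By Lemma \ref{lem:annular}(3), $\rho^{2}$ acts as the identity on $\U(\wh)$ and on $\U(\bl)$.

\section{An automorphism of a fusion semiring}\label{sec:fusion}

\subsection{The quantum group}

Let $\CC$ be the equivariantization of $\D$ by $\sigma$. Its objects are the pairs $(X, j)$, where $j : X\to\sigma(X)$ is a unitary with $\sigma(j) = j^{*}$. A morphism from $(X, j)$ to $(X', j')$ is a morphism $f$ of $\D$ such that $j'f = \sigma(f)j$, and the tensor product is $(XX', j\otimes j')$. This is a rigid C*-tensor category, with the same standard cups and caps as $\D$.

\begin{de}
We denote by $\G_{q}$ the compact quantum group given by Tannaka-Krein duality \cite{Wor} from the forgetful functor $\Res : \CC\to\D$ followed by the fiber functor of $SU_{q}(3)$.
\end{de}

Thus $\Rep(\G_{q}) = \CC$, and $\G_{q}$ is a deformation of $SU(3)\rtimes\Z_{2}$. By Clifford theory, its irreducible representations are:
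\begin{itemize}
\item $w_{a, b}$ for $a > b\geqslant 0$, which is $V_{a, b}\oplus\sigma(V_{a, b})$ equipped with the flip;
\item $u_{n}^{\pm} = (V_{n, n}, \pm j_{n})$ for $n\geqslant 0$, where $\pm j_{n}$ are the two equivariant structures on $V_{n, n}$.
\end{itemize}
We take $j_{0} = 1$ and $j_{1} = HP$, which is an equivariant structure by \eqref{eq:relations}. The signs of the other $j_{n}$ will be fixed in Lemma \ref{lem:chebyshev}. The one-dimensional representation $s = u_{0}^{-}$ satisfies $s\otimes u_{n}^{\pm} = u_{n}^{\mp}$ and $s\otimes w_{a, b} = w_{a, b}$.

\subsection{Fusion rules}

The formula $\kappa(X, j) = [j]$ defines a unital $*$-homomorphism
\begin{equation*}
\kappa : \C[\CC]\to\A(\one, \one).
\end{equation*}
By \eqref{eq:decomposition}, $\kappa(w_{a, b}) = 0$ and the elements $t_{n} = [j_{n}] = \pm\kappa(u_{n}^{\pm})$ form a basis of $\A(\one, \one)$. This basis is orthonormal for $\tau$. We set
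\begin{equation*}
t = t_{1} \quad\text{and}\quad y = [\Delta]\in\U(\wh),
\end{equation*}
so that $y^{*} = [\mu]$ and $y^{*}y = [H]$. We have $H = HP + \delta E/(\delta^{2} - 1)$, and sliding the cap gives $[E] = \delta^{2} - 1$. Hence
\begin{equation}\label{eq:tadpole}
y^{*}y = t + \delta.
\end{equation}
In particular, $t$ is self-adjoint. Let $U_{n}$ be the Chebyshev polynomials, defined by $U_{0} = 1$, $U_{1}(x) = x$ and $xU_{n} = U_{n+1} + U_{n-1}$.

\begin{lem}\label{lem:chebyshev}
The signs of the $j_{n}$ can be chosen so that $t_{n} = U_{n}(t)$ for all $n$. Consequently $\A(\one, \one) = \C[t]$, and $\tau$ is integration against the semicircle law on $[-2, 2]$.
\end{lem}

\begin{proof}
Let $n\geqslant 1$ and $Y = V_{n, n}$. The coefficient of $t_{m}$ in $tt_{n} = \kappa(u_{1}^{+}\otimes u_{n}^{+})$ is the trace of the involution
\begin{equation*}
\iota : f\mapsto j_{m}^{*}\,\sigma(f)\,(j_{1}\otimes j_{n})
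\end{equation*}
of $\Hom(V_{1, 1}Y, V_{m, m})$. This space has dimension $1$ for $m = n\pm 1$, dimension $2$ for $m = n$, and is zero otherwise. We choose the sign of $j_{n+1}$ recursively so that the coefficient of $t_{n+1}$ is $1$. Since $t$ is self-adjoint and the basis is orthonormal, the coefficient of $t_{n-1}$ is $1$ as well. It remains to show that the trace vanishes for $m = n$.

Fix one of the two braidings. The values of $c$ on the three summands of $\bl Y$ in \eqref{eq:pieri} are distinct, so the double braiding $M$ on $\bl Y$ has three distinct eigenvalues. Thus $1, M, M^{-1}$ is a basis of $\End(\bl Y)$. By Frobenius reciprocity, the morphisms
\begin{equation*}
\ca_{1}, \qquad f_{+} = \ca_{1}\beta_{2}^{2}, \qquad f_{-} = \ca_{1}\beta_{2}^{-2}
\end{equation*}
form a basis of $\Hom(\wh\bl Y, Y)$, where $Y$ is regarded as a third strand. Composition with $P_{1} = P\otimes 1$ kills exactly the multiples of $\ca_{1}$. Hence $f_{+}P_{1}$ and $f_{-}P_{1}$ form a basis of $\Hom(V_{1, 1}Y, Y)$.

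Since $EP = 0$, the morphism $j_{1}$ is a nonzero multiple of $\beta P$. The braiding is natural and $\sigma$-invariant, so $\iota(f_{+}P_{1})$ is a nonzero multiple of $\ca_{1}\beta_{2}^{2}\beta_{1}P_{1}$. On the other hand, naturality and the braid relation give
\begin{equation*}
\ca_{1} = \ca_{1}\beta_{2}\beta_{1}^{2}\beta_{2} = \ca_{1}\beta_{1}^{-1}\beta_{2}^{2}\beta_{1}\beta_{2}^{2},
\end{equation*}
and $\ca\beta^{-1}$ is a nonzero multiple of $\ca$. Therefore $\ca_{1}\beta_{2}^{2}\beta_{1}$ is a nonzero multiple of $f_{-}$. The involution $\iota$ thus exchanges the lines spanned by $f_{+}P_{1}$ and $f_{-}P_{1}$, and its trace is zero.
\end{proof}

\begin{prop}\label{prop:theta}
The permutation $\theta$ of $\Irr(\G_{q})$ defined by
\begin{equation*}
\theta(w_{a, b}) = w_{a, b} \quad\text{and}\quad \theta(u_{n}^{\pm}) = s^{\otimes n}\otimes u_{n}^{\pm}
\end{equation*}
extends to an automorphism of the semiring $R^{+}(\G_{q})$. It commutes with conjugation and preserves dimensions and quantum dimensions.
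\end{prop}

\begin{proof}
The kernel of $\Res : \C[\CC]\to\C[\D]$ has basis $(u_{n}^{+} - u_{n}^{-})_{n\geqslant 0}$, and $\kappa$ sends this basis to $(2t_{n})_{n\geqslant 0}$. The $*$-homomorphism
\begin{equation*}
\Res\oplus\,\kappa : \C[\CC]\to\C[\D]\oplus\C[t]
\end{equation*}
is therefore injective. Since $U_{n}(-t) = (-1)^{n}U_{n}(t)$, it intertwines $\theta$ with the $*$-automorphism which is the identity on $\C[\D]$ and sends $t$ to $-t$. Hence $\theta$ is a $*$-automorphism of $\C[\CC]$ which permutes the basis. Both dimension functions factor through $\Res$, so they are preserved.
\end{proof}

The proof also shows that $\C[\CC]$ is commutative and that $\kappa$ identifies its direct summand $(1 - s)\C[\CC]$ with $\C[t]$. The $*$-characters of $\C[\CC]$ which send $s$ to $-1$ are thus the maps
\begin{equation*}
\omega_{x} : a\mapsto\kappa(a)(x) \qquad (x\in\R).
\end{equation*}
They satisfy $\omega_{x}(u_{1}^{\pm}) = \pm x$ and $\omega_{x}\circ\theta = \omega_{-x}$.

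\section{Admissible characters}\label{sec:admissible}

\subsection{Reduction to annular webs}

Each space $\U(Y)$ is a right $\C[t]$-module, and $\xi^{*}\eta\in\C[t]$ for $\xi, \eta\in\U(Y)$. For $x\in\R$, we obtain a hermitian form on $\U(Y)$ by setting
\begin{equation*}
\langle\xi, \eta\rangle_{x} = (\xi^{*}\eta)(x).
\end{equation*}

\begin{prop}\label{prop:criterion}
The character $\omega_{x}$ is admissible if and only if $\langle\cdot, \cdot\rangle_{x}$ is positive semidefinite on $\U(Y)$ for every word $Y$.
\end{prop}

\begin{proof}
Every object of $\D$ is a summand of a direct sum of words, so we may as well let $Y$ run over all objects. Let $\T$ be the untwisted annular category of $\CC$. For a morphism $f : (X, j)\otimes Y\to Y'\otimes(X, j)$ of $\CC$, set
\begin{equation*}
K[f] = [(1\otimes j)f]\in\A(\Res Y, \Res Y').
\end{equation*}
This respects the sliding relation, because morphisms of $\CC$ satisfy $j'g = \sigma(g)j$. It respects products by definition of the tensor product of $\CC$, and adjoints because cups are morphisms of $\CC$. Thus $K : \T\to\A$ is a $*$-functor, equal to $\kappa$ on $\T(\one, \one)$. For $\zeta\in\T(\one, Y)$ we get $\omega_{x}(\zeta^{*}\zeta) = \langle K\zeta, K\zeta\rangle_{x}$. By Proposition \ref{prop:GJ}, positivity of the forms implies admissibility.

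Conversely, assume that $\omega_{x}$ is admissible and let $\xi\in\U(Y)$. Taking a direct sum, we can write $\xi = [f]$ with $f : X\to Y\sigma(X)$. Replacing $X$ by $X\oplus\sigma(X)$ and extending $f$ by zero, we may assume that $X$ has an equivariant structure $j$. Set
\begin{equation*}
f' = (1\otimes j^{*})f : X\to YX \quad\text{and}\quad f'' = (1\otimes j^{*})\sigma(f')j : X\to\sigma(Y)X.
\end{equation*}
These are the two components of a morphism $F : X\to(Y\oplus\sigma(Y))X$ of $\CC$, where $Y\oplus\sigma(Y)$ carries the flip. The components of $K[F]$ are $\xi$ and
\begin{equation*}
[(1\otimes j)\sigma(f)j] = [\sigma(f)] = \rho_{\sigma(Y), \one}\,\xi.
\end{equation*}
Rotations are unitary, so $2\langle\xi, \xi\rangle_{x} = \omega_{x}([F]^{*}[F])\geqslant 0$.
\end{proof}

A single vector already gives the necessary condition.

\begin{lem}\label{lem:vector}
There is an element $\eta\in\U(\wh\bl)$ such that
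\begin{equation*}
\eta^{*}\eta = \frac{2}{\delta - 1}(t + \delta)(\delta^{2} - 2 - t).
\end{equation*}
\end{lem}

\begin{proof}
Set $z = t + \delta$ and $y' = \rho y = [\Delta]\in\U(\bl)$, so that $y'^{*}y' = z$. Consider
\begin{equation*}
v_{+} = \rho\Delta y'\in\U(\bl\wh), \qquad v_{-} = \rho^{-1}\Delta y'\in\U(\wh\bl), \qquad \eta = P(v_{-} + Hv_{+}).
\end{equation*}
The bigon relation gives $v_{\pm}^{*}v_{\pm} = \delta z$. In $\A(\wh\wh, \one)$ we have $\ca\rho = [\ca_{1}] = \ca\rho^{-1}$, the second equality being a zigzag. Hence
\begin{equation*}
\ca v_{\pm} = [\ca_{1}\Delta_{2}]\,y' = [\mu]\,y' = z.
\end{equation*}
Next, $\mu\rho = [\mu_{1}]$ and $H\rho\Delta = [H_{1}\Delta_{2}] = [H_{2}\Delta_{1}]$. Their product in $\A(\bl, \bl)$ has two strands crossing the seam and equals
\begin{equation*}
\mu\rho H\rho\Delta = [\mu_{1}H_{3}\Delta_{2}] = [H_{2}H_{1}] = [H_{2}^{2}] = [1] + [e_{2}] = \rho^{2} + 1.
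\end{equation*}
Here the third equality comes from sliding $H_{1}$, and the last one from sliding the cup of $e_{2}$. Since $\rho^{2}y' = y'$, we get $v_{-}^{*}Hv_{+} = 2z$. Finally, $PH = H - \delta E/(\delta^{2} - 1)$ and $HPH = \sigma(P)$, so that
\begin{equation*}
\eta^{*}\eta = 2\left(\delta z - \frac{z^{2}}{\delta^{2} - 1}\right) + 2\left(2z - \frac{\delta z^{2}}{\delta^{2} - 1}\right) = \frac{2z}{\delta - 1}\big((\delta + 2)(\delta - 1) - z\big).
\end{equation*}
This is the announced formula.
\end{proof}

\subsection{The stacking technique}

To prove positivity for all words at once, we use the braiding to lay an annular web over extra radial strands. Fix $\lambda\in\{q, q^{-1}\}$ and the corresponding braiding \eqref{eq:braiding}. For an object $Z$ and a morphism $f : XY\to Y'\sigma(X)$, set
\begin{equation*}
S_{Z}[f] = [(1_{Y'}\otimes\beta_{\sigma(X), Z})(f\otimes 1_{Z})]\in\A(YZ, Y'Z).
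\end{equation*}
This is well defined by naturality of $\beta$. The two hexagon identities show that $S_{Z}$ is a functor and that $S_{Z'}\circ S_{Z} = S_{ZZ'}$. It does not preserve adjoints, since $\beta$ is not unitary.

\begin{lem}\label{lem:central}
For every $\xi\in\U(Z)$, we have $S_{Z}(t)\,\xi = \xi\,t$.
\end{lem}

\begin{proof}
Write $\xi = [f]$ with $f : X\to Z\sigma(X)$, and set $V = V_{1, 1}$. By naturality and $\sigma$-invariance of the braiding,
\begin{equation*}
S_{Z}(t)\,\xi = [(\beta_{\sigma(V), Z}\otimes 1)(j_{1}\otimes f)] = [(1_{Z}\otimes\sigma(\beta_{V, X}^{-1}))(f\otimes j_{1})\beta_{V, X}].
\end{equation*}
The two braidings cancel after sliding, which leaves $[f\otimes j_{1}] = \xi\,t$.
\end{proof}

The next identity is the key computation.

\begin{prop}\label{prop:key}
In $\A(\wh, \wh)$ we have
\begin{equation*}
S_{\wh}(t) = yy^{*} - \lambda\rho^{2} - \lambda^{-1}\rho^{-2}.
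\end{equation*}
\end{prop}

\begin{proof}
By \eqref{eq:tadpole}, $S_{\wh}(t) + \delta = S_{\wh}(y^{*})S_{\wh}(y)$. Each factor contains one crossing. Expanding it with \eqref{eq:braiding} gives
\begin{equation*}
S_{\wh}(y) = \lambda^{2/3}A - \lambda^{-1/3}A' \quad\text{and}\quad S_{\wh}(y^{*}) = \lambda^{-2/3}B - \lambda^{1/3}B',
\end{equation*}
where, by \eqref{eq:isotopy},
\begin{align*}
A & = [\Delta_{1}] = \Delta\rho, & A' & = [\Delta_{2}\mu_{2}\Delta_{1}] = [\Delta_{2}H], \\
B & = [E\mu_{1}] = [e\mu_{2}] = \rho^{-1}\mu, & B' & = [H\mu_{1}].
\end{align*}
Three of the four products follow from \eqref{eq:relations} and \eqref{eq:Hsquare}:
\begin{align*}
BA & = \rho^{-1}\mu\Delta\rho = \delta, \\
B'A & = [H\mu_{1}\Delta_{2}]\,\rho = [H^{2}]\,\rho = \rho^{2} + 1, \\
BA' & = \rho^{-1}[\mu_{1}\Delta_{2}H] = \rho^{-1}[H^{2}] = 1 + \rho^{-2}.
\end{align*}
In the fourth product, two strands cross the seam. We substitute $H_{2} = \mu_{3}\Delta_{2}$, slide the rightmost factor $H_{1}$ through the seam, and then use $H_{1}\Delta_{2} = H_{2}\Delta_{1}$:
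\begin{equation*}
B'A' = [H_{1}\mu_{1}\Delta_{3}H_{2}] = [H_{1}\Delta_{2}\mu_{2}H_{1}] = [H_{2}H_{1}\Delta_{2}\mu_{2}] = [H_{2}^{2}\Delta_{1}\mu_{2}].
\end{equation*}
By the square relation, this is $[\Delta_{1}\mu_{2}] + [e_{2}\Delta_{1}\mu_{2}]$. The first term is $yy^{*}$. Sliding the cup turns the second one into $\ca_{2}\Delta_{1}\mu_{2}\cu_{1} = \mu\Delta = \delta$. Altogether,
\begin{equation*}
S_{\wh}(t) + \delta = \delta - \lambda(\rho^{2} + 1) - \lambda^{-1}(1 + \rho^{-2}) + yy^{*} + \delta,
\end{equation*}
and the result follows because $\lambda + \lambda^{-1} = \delta$.
\end{proof}

\subsection{Classification}

We now locate the values of $x$ at which the forms can degenerate. For a word $Y$, set
\begin{equation*}
N_{x}(Y) = \{\xi\in\U(Y) \mid \langle\eta, \xi\rangle_{x} = 0 \text{ for all } \eta\in\U(Y)\}\;/\;\U(Y)(t - x).
\end{equation*}
Since $\langle\eta, a\xi\rangle_{x} = \langle a^{*}\eta, \xi\rangle_{x}$, every $a\in\A(Y, Y')$ induces a map $N_{x}(Y)\to N_{x}(Y')$.

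\begin{lem}\label{lem:radical}
If $-\delta < x < \delta^{2} - 2$, then $N_{x}(Y) = 0$ for every word $Y$.
\end{lem}

\begin{proof}
Suppose not, and let $m$ be the smallest length of a word $Y$ with $N_{x}(Y)\neq 0$. Since $\U(\one) = \C[t]$, we have $m\geqslant 1$. Let $v$ be the word obtained by deleting the first letter of $Y$. The morphism $S_{v}(\rho)$ is invertible and changes the color of the first letter, so we may assume that $Y = \wh v$.

Fix $\lambda\in\{q, q^{-1}\}$, apply $S_{v}$ to Proposition \ref{prop:key} and let both sides act on $N_{x}(Y)$. The left-hand side is $S_{Y}(t)$, which acts as the scalar $x$ by Lemma \ref{lem:central}. The term $S_{v}(y)S_{v}(y^{*})$ acts as zero, because it factors through $N_{x}(v) = 0$. Hence
\begin{equation}\label{eq:L}
-x = \lambda L + \lambda^{-1}L^{-1} \quad\text{on } N_{x}(Y), \qquad\text{where } L = S_{v}(\rho^{2}) = \rho\,\beta_{\bl, v}\,\rho\,\beta_{\wh, v}.
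\end{equation}

Write $\beta_{\wh, v}$ and $\beta_{\bl, v}$ as products of elementary crossings between words of length $m$. The webs $\Delta_{i}\mu_{i}$ and $E_{i}$ factor through shorter words, so they act as zero. By \eqref{eq:braiding}, a crossing of equal colors then acts as $\lambda^{2/3}$, and a crossing of different colors acts as $-\lambda^{1/3}H_{i}$. Each letter of $v$ is crossed once by $\wh$ and once by $\bl$, so there are $m - 1$ crossings of each kind. It follows that
\begin{equation*}
L = \lambda^{m-1}Q \quad\text{on } N_{x}(Y),
\end{equation*}
where $Q$ is $(-1)^{m-1}$ times a product of rotations and webs $H_{i}$. The operator $Q$ is invertible and \emph{does not depend on $\lambda$}. Writing \eqref{eq:L} for both values of $\lambda$ gives
\begin{equation*}
-x = q^{m}Q + q^{-m}Q^{-1} = q^{-m}Q + q^{m}Q^{-1}.
\end{equation*}
As $q\neq 1$, this forces $Q = Q^{-1}$ and $-x = (q^{m} + q^{-m})Q$.

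If $m = 1$, then $Q = \rho^{2}$ acts as the identity and $x = -\delta$. If $m\geqslant 2$, then $\vert x\vert = q^{m} + q^{-m}\geqslant\delta^{2} - 2 > \delta$. Both cases contradict the assumption on $x$.
\end{proof}

To deduce positivity by continuity, we need a finiteness statement.

\begin{lem}\label{lem:free}
For every word $Y$, the $\C[t]$-module $\U(Y)$ is free of finite rank.
\end{lem}

\begin{proof}
Let $k$ be the length of $Y$, and let $\U_{n}\subset\U(Y)$ be the sum of the summands $X = V_{a, b}$ of \eqref{eq:decomposition} with $a + b\leqslant n$. By \eqref{eq:pieri}, the space $\Hom(V_{a, b}, YV_{b, a})$ has dimension at most $3^{k}$ and vanishes unless $\vert a - b\vert\leqslant k$. Thus $\dim\U_{n}\leqslant C(n + 1)$ for some constant $C$. Moreover, $\U_{n}t\subset\U_{n+2}$. If $\xi_{1}, \dots, \xi_{r}\in\U_{n}$ are independent over $\C[t]$, we get $r(l + 1)\leqslant C(n + 2l + 1)$ for all $l$, and so $r\leqslant 2C$.

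Take a maximal independent family $\xi_{1}, \dots, \xi_{r}$, and suppose that $\xi_{i}^{*}\xi = 0$ for all $i$. By maximality, there is a nonzero polynomial $h$ such that $\xi h$ is a combination of the $\xi_{i}$. Then $h^{*}\xi^{*}\xi = 0$, so $\xi^{*}\xi = 0$, and $\xi = 0$ by Lemma \ref{lem:annular}(1). The map $\xi\mapsto(\xi_{i}^{*}\xi)_{i}$ therefore embeds $\U(Y)$ into $\C[t]^{r}$. Since $\C[t]$ is a principal ideal domain, the result follows.
\end{proof}

\begin{thm}\label{thm:interval}
The character $\omega_{x}$ is admissible if and only if
\begin{equation*}
-(q + q^{-1})\leqslant x\leqslant q^{2} + q^{-2}.
\end{equation*}
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{prop:criterion} and Lemma \ref{lem:vector}.

For the converse, let $Y$ be a word and let $\xi_{1}, \dots, \xi_{r}$ be a basis of $\U(Y)$ over $\C[t]$, given by Lemma \ref{lem:free}. The hermitian matrix $\Gamma(x) = (\langle\xi_{i}, \xi_{j}\rangle_{x})_{i, j}$ depends polynomially on $x$, and its kernel is isomorphic to $N_{x}(Y)$. By Lemma \ref{lem:radical}, it is invertible for $-\delta < x < \delta^{2} - 2$. Its signature is therefore constant on this interval.

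Let $\xi\in\U(Y)$ and $h\in\C[t]$. By Lemmas \ref{lem:annular} and \ref{lem:chebyshev},
\begin{equation*}
\frac{1}{2\pi}\int_{-2}^{2}\vert h(x)\vert^{2}\langle\xi, \xi\rangle_{x}\sqrt{4 - x^{2}}\,dx = \tau\big((\xi h)^{*}(\xi h)\big)\geqslant 0.
\end{equation*}
Since $h$ is arbitrary, $\langle\xi, \xi\rangle_{x}\geqslant 0$ on $[-2, 2]$. In particular $\Gamma(0)$ is positive semidefinite. Hence $\Gamma(x)$ is positive definite on the whole open interval, and positive semidefinite at its endpoints. We conclude by Proposition \ref{prop:criterion}.
\end{proof}

This answers Question \ref{qu:main}.

\begin{thm}\label{thm:main}
Let $0 < q < 1$. The automorphism $\theta$ of $R^{+}(\G_{q})$ preserves dimensions and quantum dimensions, but it does not preserve cp multipliers. More precisely, the function
\begin{equation}\label{eq:phi}
\varphi(w_{a, b}) = 0, \qquad \varphi(u_{n}^{\pm}) = \pm\frac{1}{[n+1]_{q}^{2}}
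\end{equation}
is a cp multiplier, while $\varphi\circ\theta$ is not. In particular, the norm of $C_{u}(\E)$ on $\C[\E]$ is not determined by the fusion rules and the dimension function of $\E$.
\end{thm}

\begin{proof}
Set $x = q^{2} + q^{-2}$. Then $U_{n}(x) = [2n+2]_{q}/[2]_{q}$, and the Weyl dimension formula gives $d(V_{n, n}) = [n+1]_{q}^{2}[2n+2]_{q}/[2]_{q}$. Hence $\widehat{\varphi} = \omega_{x}$. By Proposition \ref{prop:theta}, $\widehat{\varphi\circ\theta} = \omega_{x}\circ\theta = \omega_{-x}$. By Theorem \ref{thm:interval}, the first character is admissible and the second is not. Thus $\theta$ is not continuous for the universal norm.
\end{proof}

\begin{rem}
As $q\to 1$, the interval shrinks to $[-2, 2]$, which is the support of $\tau$ and is symmetric. The asymmetry lies entirely in the complementary series, in agreement with the positive answer for amenable categories.
\end{rem}

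\section{Applications}\label{sec:applications}

\subsection{Fundamental representations and subfactors}

Lemma \ref{lem:chebyshev} and the fusion rules of $SU(3)$ give
\begin{equation}\label{eq:square}
u_{1}^{+}\otimes u_{1}^{+} = u_{1}^{-}\otimes u_{1}^{-} = \one\oplus u_{1}^{+}\oplus u_{1}^{-}\oplus u_{2}^{+}\oplus w_{3, 0}.
\end{equation}
The representations $u_{1}^{+}$ and $u_{1}^{-}$ are therefore self-conjugate and generate the same subcategory $\CC_{0}\subset\CC$, whose fusion semiring is stable under $\theta$. This gives two compact matrix quantum groups of size $8$, and $\theta$ is a dimension-preserving isomorphism of their fusion semirings which matches the fundamental representations. A single number tells them apart.

\begin{prop}\label{prop:bottom}
In $C_{u}(\CC)$, and hence in $C_{u}(\CC_{0})$, the minimum of the spectrum of $u_{1}^{+}$ is $-(q + q^{-1})$, and the minimum of the spectrum of $u_{1}^{-}$ is $-(q^{2} + q^{-2})$.
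\end{prop}

\begin{proof}
Since $C_{u}(\CC)$ is commutative, we have to minimize over admissible characters. Those with $s\mapsto -1$ give the announced values by Theorem \ref{thm:interval}. It is enough to show that those with $s\mapsto 1$ take values at least $-1$ on $u_{1}^{\pm}$.

Let $w = w_{1, 0} = \wh\oplus\bl$. The map $f = 1\oplus(-1)$ is a morphism $w\to s\otimes w$ of $\CC$, so it defines $[f]\in\T(\one, s)$. The element $[f]^{*}[f]$ is the class of the endomorphism of $\overline{w}\otimes w$ which equals $1$ on $\bl\wh\oplus\wh\bl$ and $-1$ on $\bl\bl\oplus\wh\wh$. Therefore
\begin{equation*}
[1_{w}]^{*}[1_{w}] + [f]^{*}[f] = 2(1 + s)(1 + u_{1}^{\pm}).
\end{equation*}
This element is positive in $C_{u}(\CC)$ by Proposition \ref{prop:GJ}, which gives the bound.
\end{proof}

A representation $X$ of a compact quantum group defines a standard $\lambda$-lattice \cite{BanSub}. By \cite{PopAx}, it is the standard invariant of an extremal subfactor of index $d(X)^{2}$. The even vertices of its principal graph are the simple objects of the category generated by $X\otimes\overline{X}$, and the cp multipliers of the subfactor are those of this category \cite{PV}.

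\begin{cor}\label{cor:subfactors}
At every index greater than $81$, there are two extremal subfactors with the same fusion rules and the same weighted principal graphs, such that no isomorphism between the rooted principal graphs identifies their cp multipliers.
\end{cor}

\begin{proof}
Take $X_{\pm} = \one\oplus u_{1}^{\pm}$. The index is $[3]_{q}^{4}$, which takes every value greater than $81$, and the category is $\CC_{0}$ in both cases. Since $\theta(X_{+}) = X_{-}$, the map $\theta$ identifies the fusion rules and the weighted principal graphs.

By \eqref{eq:square}, $u_{1}^{\pm}$ is the only irreducible representation with multiplicity $3$ in $X_{\pm}\otimes\overline{X}_{\pm}$. It is thus the only vertex joined to the root by exactly three paths of length two, and any isomorphism of rooted graphs sends $u_{1}^{+}$ to $u_{1}^{-}$. By Proposition \ref{prop:bottom}, the minimum of $\phi(u_{1}^{+})$ over all cp multipliers $\phi$ with $\phi(\one) = 1$ differs from the minimum of $\phi(u_{1}^{-})$.
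\end{proof}

\subsection{Conditionally negative functions}

The characters $\omega_{x}$ are far from the trivial representation, whereas approximation properties only involve multipliers close to $1$. We end by showing that these are not determined either. We call a real function $\psi$ on $\Irr(\G)$ \emph{conditionally negative} if $\psi(\one) = 0$ and $\exp(-r\psi)$ is a cp multiplier for every $r > 0$.

Let $\W_{q}$ be the compact quantum group defined, as in \cite{Wan}, by
\begin{equation*}
\Pol(\W_{q}) = \Big(\bigotimes_{i\in\Z}\Pol(\G_{q})\Big)\rtimes\Z,
\end{equation*}
where the generator $g$ of $\Z$ acts by the shift and is group-like. Its irreducible representations are the $(\alpha_{i})_{i}\,g^{k}$, where $k\in\Z$ and $\alpha_{i}\in\Irr(\G_{q})$ is trivial for all but finitely many $i$. They are generated by $g$ and one copy of $w_{1, 0}$, so $\W_{q}$ is a compact matrix quantum group. Applying $\theta$ to every $\alpha_{i}$ commutes with the shift. It therefore defines an automorphism $\Theta$ of $R^{+}(\W_{q})$, which preserves dimensions and quantum dimensions.

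\begin{thm}\label{thm:negative}
There is a conditionally negative function $\psi$ on $\Irr(\W_{q})$ with the following properties.
\begin{enumerate}
\item For every conditionally negative function $\psi'$, the difference $\psi\circ\Theta - \psi'$ is unbounded.
\item For all sufficiently small $r > 0$, the function $\exp(-r\psi)\circ\Theta$ is not a cb multiplier.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varphi$ be the cp multiplier \eqref{eq:phi} and set
\begin{equation*}
\psi\big((\alpha_{i})_{i}\,g^{k}\big) = \sum_{i\in\Z}\big(1 - \varphi(\alpha_{i})\big).
\end{equation*}
The function $\varphi_{r} = \exp(-r(1 - \varphi))$ is a cp multiplier on $\G_{q}$, being a limit of positive combinations of powers of $\varphi$. The infinite tensor power $\Omega$ of the corresponding state is shift-invariant, so $bg^{k}\mapsto\Omega(b)$ is a state on $\Pol(\W_{q})$. Its multiplier is $\exp(-r\psi)$. Thus $\psi$ is conditionally negative.

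Let $D = \delta + d(u_{1}^{+})$ and consider the following elements of $\C[\CC]$:
\begin{equation*}
a = \frac{\delta + u_{1}^{+}}{D}, \qquad a' = \frac{1 + s}{2}\,a, \qquad a'' = \frac{1 - s}{2}\,a.
\end{equation*}
They are positive in $C_{u}(\CC)$ by Proposition \ref{prop:bottom}. Moreover, $d(a) = d(a') = 1$ and $d(a'') = 0$. The character $\omega = \widehat{\varphi\circ\theta} = \omega_{2 - \delta^{2}}$ satisfies
\begin{equation*}
\omega(a') = 0 \quad\text{and}\quad \omega(a) = \omega(a'') = -\gamma, \qquad\text{where } \gamma = \frac{\delta^{2} - 2 - \delta}{D} > 0.
\end{equation*}

$(1)$ : Let $a_{i}$, $a'_{i}$ and $a''_{i}$ be the copies of these elements in position $i$, and set
\begin{equation*}
b_{n} = a_{1}\cdots a_{n} - a'_{1}\cdots a'_{n}.
\end{equation*}
Expanding $a_{i} = a'_{i} + a''_{i}$ writes $b_{n}$ as a sum of products of commuting positive elements of $C_{u}(\Rep(\W_{q}))$. Hence $b_{n}$ is positive, and $d(b_{n}) = 0$. If $\psi'$ is conditionally negative, evaluating the functionals associated with $\exp(-r\psi')$ on $b_{n}$ and differentiating at $r = 0$ gives $\widehat{\psi'}(b_{n})\leqslant 0$. On the other hand,
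\begin{equation*}
\widehat{\psi\circ\Theta}(b_{n}) = n\big(1 - \omega(a)\big) - n\big(1 - \omega(a')\big) = n\gamma.
\end{equation*}
Both $a_{1}\cdots a_{n}$ and $a'_{1}\cdots a'_{n}$ have nonnegative coefficients and dimension $1$, so $\vert\widehat{h}(b_{n})\vert\leqslant 2\sup\vert h\vert$ for every function $h$. Taking $h = \psi\circ\Theta - \psi'$, we get $2\sup\vert h\vert\geqslant n\gamma$ for all $n$.

$(2)$ : The function $r\mapsto\widehat{\varphi_{r}\circ\theta}(a'')$ vanishes at $0$, where its derivative is $-\gamma$. For small $r > 0$, the function $\phi = \varphi_{r}\circ\theta$ is therefore not a cp multiplier. The map $m_{\phi}$ is unital, and unital complete contractions are completely positive, so $\Vert m_{\phi}\Vert_{cb} > 1$. The multiplier $\exp(-r\psi)\circ\Theta$ restricts to $m_{\phi}^{\otimes n}$ on $\Pol(\G_{q})^{\otimes n}$. Its completely bounded norm is thus at least $\Vert m_{\phi}\Vert_{cb}^{n}$ for every $n$, and so it is infinite.
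\end{proof}

Theorem \ref{thm:negative} leaves open whether the Haagerup property and property (T) are determined by the fusion rules and the dimension function. It shows that such a statement cannot be proved in general by transporting the given multipliers, or their generators up to a bounded error, from one category to the other.

\begin{thebibliography}{99}

\bibitem{Ara} Y. Arano, \emph{Unitary spherical representations of Drinfeld doubles}, J. Reine Angew. Math. \textbf{742} (2018), arXiv:1410.6238.

\bibitem{BanFusion} T. Banica, \emph{Fusion rules for representations of compact quantum groups}, Exposition. Math. \textbf{17} (1999), arXiv:math/9811039.

\bibitem{BanSub} T. Banica, \emph{Representations of compact quantum groups and subfactors}, J. Reine Angew. Math. \textbf{509} (1999).

\bibitem{DFY} K. De Commer, A. Freslon and M. Yamashita, \emph{CCAP for universal discrete quantum groups}, Comm. Math. Phys. \textbf{331} (2014).

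\bibitem{Fre} A. Freslon, \emph{Fusion (semi)rings arising from quantum groups}, J. Algebra \textbf{417} (2014).

\bibitem{GJ} S.K. Ghosh and C. Jones, \emph{Annular representation theory for rigid C*-tensor categories}, J. Funct. Anal. \textbf{270} (2016), arXiv:1502.06543.

\bibitem{GL} J.J. Graham and G.I. Lehrer, \emph{The representation theory of affine Temperley-Lieb algebras}, Enseign. Math. \textbf{44} (1998).

\bibitem{Hon} J. Hong, \emph{Conformal blocks, Verlinde formula and diagram automorphisms}, arXiv:1610.02975.

\bibitem{Jan} J.C. Jantzen, \emph{Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften \textbf{67} (1973).

\bibitem{Jon} C. Jones, \emph{Quantum $G_{2}$ categories have property (T)}, arXiv:1504.08338.

\bibitem{JR} V.F.R. Jones and S.A. Reznikoff, \emph{Hilbert space representations of the annular Temperley-Lieb algebra}, Pacific J. Math. \textbf{228} (2006).

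\bibitem{Kup} G. Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), arXiv:q-alg/9712003.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soc. Math. France, 2013.

\bibitem{PopAx} S. Popa, \emph{An axiomatization of the lattice of higher relative commutants of a subfactor}, Invent. Math. \textbf{120} (1995).

\bibitem{PopT} S. Popa, \emph{Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T}, Doc. Math. \textbf{4} (1999), 665--744.

\bibitem{PV} S. Popa and S. Vaes, \emph{Representation theory for subfactors, $\lambda$-lattices and C*-tensor categories}, Comm. Math. Phys. \textbf{340} (2015), arXiv:1412.2732.

\bibitem{Wan} S. Wang, \emph{Tensor products and crossed products of compact quantum groups}, Proc. London Math. Soc. \textbf{71} (1995).

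\bibitem{Wor} S.L. Woronowicz, \emph{Tannaka-Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. \textbf{93} (1988).

\end{thebibliography}

\end{document}
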